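\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\II}{\mathcal I}
\newcommand{\XX}{\mathcal X}
\newcommand{\Cl}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{The Boltzmann equation with nonlinear Maxwell boundary conditions: a sharp threshold for existence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Boltzmann equation in a bounded domain when the accommodation coefficient $\alpha$ in the Maxwell reflection law depends on the outgoing mass flux. Mischler obtained global renormalized solutions for this law in the presence of a Fokker-Planck term. We remove that term when $\kappa(1-\bar\alpha)<1$, where $\bar\alpha$ is a lower bound for $\alpha$ and $\kappa$ is a scale invariant Lipschitz constant of $\alpha$, and we prove strong stability up to the boundary. The threshold is sharp. If $\kappa(1-\bar\alpha)>1$, then in every smooth bounded domain, for the inverse reflection and cutoff Maxwellian or soft potentials, some such $\alpha$ and some bounded datum of finite mass, energy and entropy admit no solution on any time interval.
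\end{abstract}

\noindent\textbf{Mathematics Subject Classification}: 76P05, 35Q20, 35A01.

\noindent\textbf{Keywords}: Boltzmann equation, nonlinear gas-surface interaction, renormalized solutions, Darroz\`es-Guiraud information, Young measures, non-existence.

\tableofcontents

\section{Introduction and main results}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded open set of class $C^2$, with outward normal $n(x)$ and surface measure $d\sigma_x$, and put $\OO=\Omega\times\R^N$. The density $f(t,x,v)\ge0$ of a gas enclosed in $\Omega$ obeys
\begin{equation}\label{BE}
\Lambda f:=\partial_tf+v\cdot\nabla_xf=Q^+(f,f)-Q^-(f,f)\quad\text{in }(0,\infty)\times\OO,\qquad f(0,\cdot)=f_{in},
\end{equation}
where
\[
Q^+(f,f)=\int_{\R^N}\!\int_{S^{N-1}}B(v-v_*,\omega)f(v')f(v'_*)\,d\omega dv_*,\qquad Q^-(f,f)=f\,(A*_vf),
\]
with $v',v'_*=\frac12(v+v_*\pm|v-v_*|\omega)$ and $A(z)=\int B(z,\omega)d\omega$. We make the assumptions of DiPerna and Lions \cite{DL}: $B\ge0$ is locally integrable, depends only on $|z|$ and $|z\cdot\omega|$, and $\int_{|w-z|<R}A(w)dw=o(|z|^2)$ at infinity for each $R$. Hard spheres are included. The datum satisfies
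\begin{equation}\label{data}
f_{in}\ge0,\qquad \iint_\OO f_{in}(1+|v|^2+|\log f_{in}|)\,dxdv<\infty .
\end{equation}

We write $\Sigma^x_\pm=\{v:\pm v\cdot n(x)>0\}$, $\Sigma_\pm=\{(x,v):x\in\partial\Omega,\ v\in\Sigma^x_\pm\}$ and $d\lambda_1=|v\cdot n(x)|\,dvd\sigma_xdt$. The traces of $f$ on $(0,\infty)\times\Sigma_\pm$ are $\gamma_\pm f$. Let $M$ be the centered Maxwellian at the constant wall temperature, normalized so that $d\mu_x=M|v\cdot n(x)|dv$ has mass one on $\Sigma^x_\pm$. Let $R_x$ be the specular reflection, or the inverse reflection $R_xv=-v$. The boundary condition is the nonlinear Maxwell law
\begin{equation}\label{BC}
\gamma_-f=\RR(\gamma_+f),\qquad (\RR\phi)(v)=(1-\alpha(\tilde\phi))\,\phi(R_xv)+\alpha(\tilde\phi)\,\tilde\phi\,M(v),
\end{equation}
in which $\tilde\phi=\int_{\Sigma_+^x}\phi\,v\cdot n(x)\,dv$ is the outgoing mass flux. For $\bar\alpha\in(0,1)$ and $\kappa\ge0$, we call $\Cl(\bar\alpha,\kappa)$ the class of continuous $\alpha:[0,\infty)\to[\bar\alpha,1]$ such that
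\begin{equation}\label{class}
\min(s,s')\,|\alpha(s)-\alpha(s')|\le\kappa\,\min(\alpha(s),\alpha(s'))\,|s-s'|\qquad\forall\,s,s'\ge0 .
\end{equation}
This implies $|s\alpha'(s)|\le\kappa\alpha(s)$ a.e., and for $\kappa=1$ the two conditions are equivalent for locally Lipschitz functions.

A \emph{solution} on $[0,T)$ is a function $0\le f\in C([0,T);L^1(\OO))$ with constant mass and locally bounded energy, such that $Q^\pm(f,f)/(1+f)\in L^1_{loc}([0,T)\times\bar\OO)$,
\[
\Lambda\log(1+f)=\frac{Q^+(f,f)-Q^-(f,f)}{1+f}\quad\text{in }\mathcal D'((0,T)\times\OO),
\]
$f(0)=f_{in}$, $\widetilde{\gamma_+f}<\infty$ a.e., and \eqref{BC} holds a.e. The physical bounds are
\begin{equation}\label{bounds}
\sup_{[0,T]}\iint_\OO f(1+|v|^2+|\log f|)+\int_0^T\!\!\iint_\OO e(f)+\int_0^T\!\!\int_{\partial\Omega}\Big\{\EE\Big(\frac{\gamma_+f}M\Big)+\widetilde{\gamma_+f}\Big\}\le C_T .
\end{equation}
Here $e(f)=\frac14\iint B(f'f'_*-ff_*)\log\frac{f'f'_*}{ff_*}\,d\omega dv_*$ is the entropy production, and $\EE(u)=\int u\log u\,d\mu_x-(\int u\,d\mu_x)\log\int u\,d\mu_x\ge0$ is the Darroz\`es-Guiraud information.

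\begin{theo}[Existence]\label{thE}
Let $\alpha\in\Cl(\bar\alpha,\kappa)$ with $\kappa(1-\bar\alpha)<1$, and let $R_x$ be either reflection. For every datum satisfying \eqref{data}, the problem \eqref{BE}, \eqref{BC} has a global solution, which satisfies \eqref{bounds} for all $T$.
\end{theo}

\begin{theo}[Non-existence]\label{thN}
Let $R_xv=-v$ and $B(z,\omega)\le C(1+|z|^{-\nu})$ for some $0\le\nu<N$. Let $\bar\alpha\in(0,1)$ and $\kappa(1-\bar\alpha)>1$. For every $\Omega$ as above, there are a Lipschitz function $\alpha\in\Cl(\bar\alpha,\kappa)$ and a bounded datum satisfying \eqref{data} such that \eqref{BE}, \eqref{BC} has no solution on $[0,T)$, for any $T>0$.
\end{theo}

Renormalized solutions go back to \cite{DL}, and Lions \cite{L} showed that in the whole space they propagate strong compactness. Linear reflection laws were treated by Hamdache \cite{H}, Arkeryd and Cercignani \cite{AC}, and Arkeryd and Maslova \cite{AM}, in general with an inequality at the wall. The closest work is that of Mischler \cite[Theorems 1.1 and 1.2]{M}, who obtained the equality \eqref{BC}. He allows any continuous $\alpha$ with values in $[\bar\alpha,1]$ if the equation contains a Fokker-Planck term, because diffusion makes the outgoing traces converge a.e. For the Boltzmann equation itself his traces converge weakly, and $\alpha$ has to be constant. The earlier result on nonlinear laws for the Boltzmann equation that he reports concerns strong solutions and is not global. Later works such as \cite{C,Me1,Me2} deal with linear laws, for short times or near equilibrium. We know of no previous global result for \eqref{BE}, \eqref{BC} with large data and non-constant $\alpha$.

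Compared with \cite{M}, we obtain three things.

$\bullet$ The nonlinear law is solved without diffusion, for all data \eqref{data} and all DiPerna-Lions cross sections.

$\bullet$ The theorem of \cite{M} for an arbitrary continuous $\alpha$ becomes false when diffusion is removed, and for each $\bar\alpha$ the critical value of $\kappa$ is $1/(1-\bar\alpha)$. In particular, for coefficients bounded away from zero, the condition $|s\alpha'|\le K\alpha$ guarantees existence if and only if $K\le1$.

$\bullet$ Below the threshold, the traces converge strongly, as they do for Fokker-Planck models. This is our last result.

\begin{theo}[Strong stability]\label{thS}
Let $\alpha$ be as in Theorem~\ref{thE}. Let $(f_n)$ be global solutions satisfying \eqref{bounds} uniformly, with $f_n(0)\to f_{in}$ in $L^1(\OO)$. Then a subsequence converges in $C([0,T];L^1(\OO))$, for all $T$, to a solution $f$ satisfying \eqref{bounds}. For all $T,\eps>0$ there is a set $Y\subset(0,T)\times\partial\Omega$, whose complement has measure less than $\eps$, such that $\gamma_\pm f_n\to\gamma_\pm f$ strongly in $L^1(Y\times\R^N,d\lambda_1)$.
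\end{theo}

We leave open the case $\kappa(1-\bar\alpha)=1$, and the sharpness of the threshold for the specular reflection or for hard potentials. Vlasov-Poisson forces are not considered.

Let us describe the proofs.

$\bullet$ The wall can amplify an oscillation of the flux by a factor $\kappa$, and arbitrarily many reflections may occur in a short time, so Gronwall's lemma does not apply. However, the fluxes at the two ends of a chord oscillate independently. An oscillation must therefore undergo a further local reflection, and lose a factor $1-\bar\alpha$, before it affects the flux again. We make this precise with two independent copies of a Young measure, a device taken from DiPerna \cite{D}. As in \cite{M}, the functional $\EE$ provides equi-integrability in $v$.

$\bullet$ Above the threshold, the wall works as an amplifier. We prepare infinitely many beams, whose impacts accumulate at $t=0$, so that the values of $\alpha(\widetilde{\gamma_+f})$ must obey a recursion which has no solution. The obstruction is of the same kind as in the examples of Kakutani \cite{K} and Dieudonn\'e \cite{Di}, where the theorems of Brouwer and Peano fail in infinite dimension. Interactions accumulating in time were used by Bressan and Nguyen \cite{BN} to prove non-existence for sticky particles.

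Section~\ref{s2} contains the preliminaries and the approximate problem. Theorems~\ref{thE} and~\ref{thS} are proved in Section~\ref{s3}. We build the recursion in Section~\ref{s4} and prove Theorem~\ref{thN} in Section~\ref{s5}.

\section{Traces, approximate solutions and interior compactness}\label{s2}

\subsection{Characteristics and traces}

A \emph{segment} is a maximal interval of a line $t\mapsto(t,x+tv,v)$ inside $(0,T)\times\OO$. Up to a null set, segments start on $\{0\}\times\OO$ or $(0,T)\times\Sigma_-$, and end on $\{T\}\times\OO$ or $(0,T)\times\Sigma_+$. The measures $dxdv$ and $d\lambda_1$, taken at either end, define the same measure $d\ell$ on segments, and $dtdxdv=d\ell\,dt$.

If $f$ is a solution, $\log(1+f)$ is absolutely continuous up to the ends of a.e.\ segment. Hence so is $f$, the terms $Q^\pm(f,f)$ are integrable there, and \eqref{BE} holds as an ordinary differential equation. The energy bound makes $A*f$ integrable on a.e.\ segment too. The traces are the end values of $f$. They coincide with those defined in \cite{M} by the renormalized Green formula.

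For $(x,v)\in\Sigma_\mp$, let $\tau(x,v)$ be the first positive time at which $x\pm\tau v\in\partial\Omega$. If $r_0$ is the radius in the interior ball condition, then
\begin{equation}\label{tau}
\tau(x,v)\ge2r_0|v\cdot n(x)|/|v|^2 .
\end{equation}
Writing $v=(y-x)/\tau$ with $y\in\partial\Omega$, we have on $(0,\infty)\times\Sigma_-$
\begin{equation}\label{jac}
d\lambda_1=\tau^{-N-2}\,|n(x)\cdot(y-x)|\,|n(y)\cdot(y-x)|\;dt\,d\sigma_x\,d\tau\,d\sigma_y .
\end{equation}
We also use Carleman's change of variables (see \cite{V}). For fixed $v$,
\begin{equation}\label{carl}
dv_*d\omega=2^{N-1}|v-v'|^{-1}|v'-v'_*|^{2-N}\,dv'\,dv'_*,
\end{equation}
where $v'\in\R^N$ and $v'_*$ runs over the hyperplane through $v$ orthogonal to $v'-v$. Note that $|v'-v'_*|\ge|v-v'_*|$.

\subsection{The approximate problem}

Let $Q_n^\pm(f)$ be the collision terms with kernel $B_n=\min(B,n)\one_{|z|\le n}$, divided by $1+\frac1n\int f\,dv$, and let $e_n(f)$ be the corresponding entropy production. Put $Q_n=Q_n^+-Q_n^-$ and $\chi_n=\one_{\tau\ge1/n}$ on $\Sigma_-$. We consider
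\begin{equation}\label{app}
\Lambda f_n=Q_n(f_n),\qquad\gamma_-f_n=\chi_n\RR(\gamma_+f_n),\qquad f_n(0)=\min(f_{in},n)\one_{|v|\le n}.
\end{equation}

\begin{lem}\label{lemapp}
Let $\alpha\in\Cl(\bar\alpha,\kappa)$. Problem \eqref{app} has a global solution $f_n\ge0$. For large $n$ it satisfies \eqref{bounds} uniformly, with $e_n$ in place of $e$. The mass lost on $[0,T]$ tends to $0$ as $n\to\infty$.
\end{lem}

\begin{proof}
\emph{Step 1. Construction.} The map $Q_n$ is globally Lipschitz on the positive cone of $L^1$, and $Q_n(h)+C_nh\ge0$ for a suitable $C_n$. By \eqref{class}, $\RR$ is $(1+2\kappa)$-Lipschitz in $L^1(d\lambda_1)$. Given $0\le h\in C([0,\theta];L^1)$ with $\theta<1/n$, we solve $\Lambda f+C_nf=Q_n(h)+C_nh$ with the initial and boundary conditions of \eqref{app}. This is explicit. A segment with both ends on the wall has incoming value zero, so $\gamma_+f$ is determined by the datum and $h$, and it then determines $\gamma_-f$. The map $h\mapsto f$ is a contraction for a small $\theta$ independent of the datum. Iterating in time gives $f_n$.

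Use \eqref{carl}, restricted by symmetry to $|v-v'_*|\le|v-v'|$. It gives $Q_n^+(h)(v)\le C_n\sup_{|w-v|\le n}h(w)$. Also, $\RR$ is bounded for the norm $\sup\vv^{N+4}|\phi|$, where $\vv=(1+|v|^2)^{1/2}$. The construction therefore keeps $\vv^{N+4}f_n$ bounded on bounded time intervals. This justifies the integrations below; for the entropy one first uses $\log(\eps+f_n/M)$ and lets $\eps\searrow0$.

\emph{Step 2. Bounds.} Put $\phi_n=\gamma_+f_n$, $s_n=\tilde\phi_n$ and $H(u)=u\log u$. The mass does not increase. By convexity and $H\ge-1$,
\[
\int H(\phi_n/M)\,d\mu_x-\int H(\chi_n\RR\phi_n/M)\,d\mu_x\ge\bar\alpha\,\EE(\phi_n/M)-1 .
\]
Hence
\[
\frac d{dt}\iint f_n\log\frac{f_n}M+\iint e_n(f_n)+\bar\alpha\int_{\partial\Omega}\EE(\phi_n/M)\le|\partial\Omega| ,
\]
which bounds every term of \eqref{bounds} but the last. Extend $n(x)$ to a $C^1$ field and multiply the equation by the collision invariant $v\cdot n(x)$. This gives $\int_{t<T}\gamma_-f_n|v\cdot n|\,d\lambda_1\le C_T$. By \eqref{tau}, $\eps_n:=\frac1n+\sup_x\mu_x\{\tau<1/n\}\to0$. Since $\gamma_-f_n\ge\bar\alpha\chi_nMs_n$, the bound on $s_n$ follows.

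\emph{Step 3. Loss of mass.} Jensen's inequality gives $\int u\,(\phi_n/M)d\mu_x\le\EE(\phi_n/M)+s_n\log\int e^ud\mu_x$ for bounded $u$. Take $u(v)=\log(1+1/\eps_n)(1-\chi_n(x,R_xv))$. We obtain
\[
\int_{\Sigma^x_-}(1-\chi_n)\RR\phi_n\,|v\cdot n|\,dv\le\eps_ns_n+\frac{\EE(\phi_n/M)+s_n}{\log(1+1/\eps_n)},
\]
and the right side tends to $0$ in $L^1((0,T)\times\partial\Omega)$.
\end{proof}

\subsection{Compactness in the interior}

Until the end of Section~\ref{s3}, $(f_n)$ is the sequence of either Theorem~\ref{thS} or Lemma~\ref{lemapp}. In the first case we set $\chi_n=1$. In both cases we write the equation as $\Lambda f_n+L_nf_n=G_n$, where $G_n$ is the gain term. We extract subsequences without relabeling, diagonally in $T$.

\begin{prop}[DiPerna-Lions \cite{DL}, Lions {\cite[Part I]{L}}]\label{propint}
Along a subsequence, $f_n\rightharpoonup f$ in $L^1((0,T)\times\OO)$. On each set $(0,T)\times\Omega\times\{|v|<R\}$, the functions $G_n/(1+f_n)$ are equi-integrable, $L_n\to A*f$ in $L^1$, and $G_n\to Q^+(f,f)$ in measure.
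\end{prop}

These results are stated there for $x\in\R^N$, and we recall why the boundary plays no role. The equi-integrability comes from $G_n\le KL_nf_n+Ce_n(f_n)/\log K$, valid for $K>1$. The averaging lemma \cite{GLPS}, applied after a cutoff in $(t,x)$, makes the velocity averages of $f_n$ and of its bounded renormalizations compact. This gives the convergence of $L_n$. Next, up to errors which are uniformly small in measure, one replaces in $G_n$ the kernel by a fixed bounded one (by the same inequality), then $f_n$ by a bounded renormalization cut off in $v$, and then the kernel by a smooth truncated one. By averaging, the truncated functions converge weakly in $L^2_v$ for a.e.\ $(t,x)$. Lions' estimate $Q^+:L^1_v\times L^2_v\to H_v^{(N-1)/2}$ for smooth truncated kernels concludes.

\begin{lem}\label{lemseg}
Along a subsequence, on a.e.\ segment, $L_n\to A*f$ and $G_n\to Q^+(f,f)$ in $L^1(dt)$.
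\end{lem}

\begin{proof}
The claim on $L_n$ follows from Fubini's theorem. Consider the segments with $|v|<R$, a set of finite measure. By Duhamel's formula, both $\sup f_n$ and $\int G_ndt$ are bounded on a segment by $e^{\int L_ndt}$ times the final value of $f_n$. These final values are bounded in $L^1(d\ell)$ by \eqref{bounds}. Thus $\sup f_n$ is bounded in measure, and by Fatou's lemma $\int Q^+(f,f)dt<\infty$ on a.e.\ segment.

On the segments where $\sup f_n\le K$ and $\int Q^+(f,f)dt\le K$, we have $G_n\le(1+K)G_n/(1+f_n)$. By Vitali's theorem, the integral of $|G_n-Q^+(f,f)|$ over their union tends to $0$. Letting $K\to\infty$, we see that $\int|G_n-Q^+(f,f)|dt\to0$ in measure, hence a.e.\ along a subsequence.
\end{proof}

\section{Strong convergence of the traces}\label{s3}

\subsection{An inequality for independent random variables}

\begin{lem}\label{lemcov}
Let $(r,\Phi,Y)$ be a random vector with $0\le r\le1$, with $\Phi\ge0$ integrable, and with $r$ independent of $Y$. Let $(r',\Phi',Y')$ be an independent copy. Then
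\[
\E\big[\sgn(Y-Y')(r\Phi-r'\Phi')\big]\le\E\big[\max(r,r')\,|\Phi-\Phi'|\big].
\]
\end{lem}

\begin{proof}
Write $r=\int_0^1\one_{r>u}du$ and $\Phi=\int_0^\infty\one_{\Phi>w}dw$. Each side is the integral in $(u,w)$ of the same expression for the indicators. So we may take $r=\one_U$ and $\Phi=\one_W$, with $\pi=\mathbb P(U)>0$. Put $q=\mathbb P(W|U)$. Since $U'$ is independent of $(Y',Y,U,W)$, the left side equals
\[
2\E[\sgn(Y-Y')\one_{U\cap W}]=\frac2\pi\,\E[\sgn(Y-Y')\one_{U\cap W}\one_{U'}].
\]
The event $U'\cap W'$ contributes zero by antisymmetry. The left side is therefore at most $2\pi q(1-q)$.

On the right side, $U\cap U'$ contributes $2\pi^2q(1-q)$. On $U\setminus U'$, whatever the value of $\Phi'$, the conditional probability that $\Phi\ne\Phi'$ is at least $\min(q,1-q)\ge q(1-q)$. So $U\setminus U'$ and $U'\setminus U$ each contribute at least $\pi(1-\pi)q(1-q)$. The total is at least $2\pi q(1-q)$.
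\end{proof}

\subsection{Proof of Theorems~\ref{thE} and~\ref{thS}}

We prove the conclusion of Theorem~\ref{thS} for both kinds of sequences. Put $\phi_n=\gamma_+f_n$, $s_n=\tilde\phi_n$ and $r=1-\alpha$. We may assume that $f_n(0)\to f_{in}$ a.e.

\medskip\noindent\emph{Step 1. Young measures.} For an impact $\zeta=(t,x,v)\in(0,\infty)\times\Sigma_+$, the next impact after local reflection is
\[
\hat\zeta=(\hat t,\hat x,\hat v)=(t+\tau,\,x+\tau R_xv,\,R_xv),\qquad\tau=\tau(x,R_xv).
\]
Up to null sets, $\zeta\mapsto\hat\zeta$ is injective and preserves $\lambda_1$, and its range consists of the impacts whose segment does not start at $t=0$. The sequence
\[
\big(s_n(t,x),\ \phi_n(\zeta),\ s_n(\hat t,\hat x),\ \phi_n(\hat\zeta)\big)
\]
is locally bounded in measure. A subsequence thus generates a Young measure made of probability measures \cite{B}. For a.e.\ $\zeta$, let $(S,\Phi,\hat S,\hat\Phi)$ be a random vector with that law. The law of $S$ depends only on $(t,x)$. The law of $(\hat S,\hat\Phi)$ at $\zeta$ is that of $(S,\Phi)$ at $\hat\zeta$. By Fatou's lemma, $\E S$ and $\E\Phi$ are integrable over $t<T$. We need three more properties.

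First, by Lemma~\ref{lemseg} and Duhamel's formula, $\Phi$ is deterministic at the end of a segment starting at $t=0$. For the same reason there are deterministic $p(\zeta)\in(0,1]$ and $b(\zeta)\ge0$ such that
\begin{equation}\label{step}
\hat\Phi=p\,\big(r(S)\Phi+M\,S\alpha(S)\big)+b .
\end{equation}

Second, \emph{$S$ and $\hat S$ are independent.} Indeed, for $H_1,H_2\in C_c([0,\infty))$, the tensor product $H_1(s_n)\otimes H_2(s_n)$ converges weakly-$*$ on $((0,\infty)\times\partial\Omega)^2$ to the product of the weak limits. By \eqref{jac}, $\zeta\mapsto(t,x,\hat t,\hat x)$ is injective and carries $\lambda_1$ to an absolutely continuous measure. Hence $\E[H_1(S)H_2(\hat S)]=\E H_1(S)\,\E H_2(\hat S)$ for a.e.\ $\zeta$.

Third, for a.e.\ $(t,x)$ and every Borel function $H\ge0$,
\begin{equation}\label{cond}
\int_{\Sigma^x_+}\E[H(S)\Phi]\,v\cdot n\,dv=\E[H(S)S].
\end{equation}
It suffices to check this for countably many $H\in C_c([0,\infty))$. For such $H$, the bound on $\EE$ shows that $H(s_n)\phi_n/M$ is bounded in $L\log L$ for the finite measure $d\mu_xd\sigma_xdt$ on $t<T$. It therefore converges weakly in $L^1$ to $\E[H(S)\Phi]/M$. Integration in $v$ gives \eqref{cond}.

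\medskip\noindent\emph{Step 2. Two measures of oscillation.} Primes denote an independent copy. Put
\[
\Delta=|\Phi-\Phi'|,\qquad\Delta_0=\sgn(S-S')(\Phi-\Phi')\le\Delta,\qquad a=\min(\alpha(S),\alpha(S')).
\]
Fix $T$ and $\beta>0$, and write $\langle X\rangle=\int_{t<T}\E[X]e^{-\beta t}d\lambda_1$. By \eqref{cond}, for bounded $H$,
\begin{equation}\label{cond2}
\langle H(S,S')\Delta_0\rangle=\int_0^T\!\!\int_{\partial\Omega}\E\big[H(S,S')|S-S'|\big]e^{-\beta t}d\sigma_xdt .
\end{equation}
Thus $D=\langle\Delta\rangle$ measures the oscillation of the trace and $D_0=\langle\Delta_0\rangle\ge0$ that of the flux. Both are finite, and $\langle a\Delta_0\rangle\ge\bar\alpha D_0$. Segments starting at $t=0$ contribute to neither, so we may compute both in the variable $\hat\zeta$.

By \eqref{class}, $|S\alpha(S)-S'\alpha(S')|\le(1+\kappa)|S-S'|$. Hence \eqref{step} gives
\[
|\hat\Phi-\hat\Phi'|\le(1-a)\Delta+|\alpha(S)-\alpha(S')|\big(\Phi\one_{S<S'}+\Phi'\one_{S'<S}\big)+(1+\kappa)M|S-S'| .
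\]
By \eqref{cond} and \eqref{class}, the flux of the expectation of the middle term is
\[
\E\big[|\alpha(S)-\alpha(S')|\min(S,S')\big]\le\kappa\,\E\big[a|S-S'|\big].
\]
Put $\eta(\beta)=(1+\kappa)\sup_x\int_{\Sigma^x_-}e^{-\beta\tau}d\mu_x$, which tends to $0$ as $\beta\to\infty$ by \eqref{tau}. We multiply by $e^{-\beta\hat t}\one_{\hat t<T}\le e^{-\beta\tau}e^{-\beta t}\one_{t<T}$ and integrate:
\begin{equation}\label{in1}
D\le\langle(1-a)\Delta\rangle+\kappa\langle a\Delta_0\rangle+\eta(\beta)D_0 .
\end{equation}

Next, $\E[\sgn(\hat S-\hat S')(S\alpha(S)-S'\alpha(S'))]=0$ by independence. So \eqref{step} and Lemma~\ref{lemcov} give
\[
\E\big[\sgn(\hat S-\hat S')(\hat\Phi-\hat\Phi')\big]=p\,\E\big[\sgn(\hat S-\hat S')(r(S)\Phi-r(S')\Phi')\big]\le\E[(1-a)\Delta],
\]
and therefore
\begin{equation}\label{in2}
D_0\le\langle(1-a)\Delta\rangle .
\end{equation}

\medskip\noindent\emph{Step 3. There is no oscillation.} Let $K=1/(1-\bar\alpha)$, so that $K>\max(1,\kappa)$. Since $K(1-a)\le1$ and $\Delta\ge\Delta_0$,
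\[
K(1-a)\Delta\le\Delta-\Delta_0+K(1-a)\Delta_0 .
\]
Adding $K-1$ times \eqref{in2} to \eqref{in1}, we find
\[
D+(K-1)D_0\le D+(K-1)D_0-(K-\kappa)\langle a\Delta_0\rangle+\eta(\beta)D_0 .
\]
Hence $(K-\kappa)\bar\alpha D_0\le\eta(\beta)D_0$, and $D_0=0$ for large $\beta$. Then $\langle a\Delta_0\rangle=0$ by \eqref{cond2}, and \eqref{in1} gives $D\le(1-\bar\alpha)D$. So $D=0$, and $S$ and $\Phi$ are deterministic.

\medskip\noindent\emph{Step 4. Passing to the limit.} Along a subsequence, $\phi_n\to\phi$ and $s_n\to s$ a.e., and $s=\tilde\phi$ by \eqref{cond}. Thus $\gamma_-f_n\to\RR\phi$ a.e. By Lemma~\ref{lemseg}, $f_n$ converges uniformly on a.e.\ segment. The limit is $f$, so $\gamma_+f=\phi$ and $\gamma_-f=\RR\phi$. Moreover,
\[
\sup_{t\le T}\iint_{|v|<R}\min(1,|f_n-f|)\,dxdv\le\int_{|v|<R}\min\big(1,\sup_{\rm segment}|f_n-f|\big)\,d\ell\to0 .
\]
With the energy and entropy bounds, this gives convergence in $C([0,T];L^1(\OO))$. The mass of $f$ is constant, by Lemma~\ref{lemapp} in the approximate case. Proposition~\ref{propint} lets us pass to the limit in the equation for $\log(1+f_n)$, and Fatou's lemma gives \eqref{bounds}.

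Finally, since $s_n\to\tilde\phi$, Scheff\'e's lemma gives $\int|\phi_n-\phi|\,v\cdot n\,dv\to0$ for a.e.\ $(t,x)$. Egorov's theorem provides the set $Y$ for $\gamma_+f_n$. The same set works for $\gamma_-f_n$ because $\RR$ is Lipschitz. \qed

\section{A recursion without solution}\label{s4}

Let $\Gamma$ be a non-empty open subset of $\partial\Omega$, and let $\XX$ be the set of measurable functions $\Gamma\to[0,1]$. In this section norms refer to the normalized surface measure, and $[s]=\min(1,\max(0,s))$.

\subsection{The recursion}

Fix an isomorphism of measure spaces $\xi:\Gamma\to[0,1)$, and put $j_n=\lfloor2^n\xi\rfloor$ and $\epsilon_n=(-1)^{j_{n+1}}$. The level sets of $j_n$ are $2^n$ cells of equal measure, and $\epsilon_n=1$ on half of each. Let $\Pi_n$ be the average over these cells. For $u\in\XX$ and $n\ge5$, define
\[
V_n(u)=\|u-\Pi_nu\|_{L^2}^2,\qquad d_n=\tfrac14-2^{2-n},
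\]
\[
z_n(u)=\big[4^n(d_n-V_n(u))-j_n\big],\qquad F_n(u)=[u+\epsilon_nz_n(u)] .
\]
We have $V_n(u)\searrow0$ as $n\to\infty$, and $|V_n(u)-V_n(w)|\le2\|u-w\|_{L^1}$.

\begin{lem}\label{lemrec}
No sequence $(u_n)$ in $\XX$ satisfies $\|u_n-F_n(u_{n+1})\|_{L^1}\le2^{-n}$ for all large $n$.
\end{lem}

\begin{proof}
We first show that $V_n(F_n(u))\ge d_n-2^{1-n}$ for every $u\in\XX$. The function $z_n(u)$ is constant on each cell. Where it equals $0$, $u$ is unchanged. Where it equals $1$, $F_n(u)=\one_{\epsilon_n=1}$ has the largest possible variance $1/4$. At most one cell is in neither case, so $V_n(F_n(u))\ge V_n(u)-2^{-n}$. This proves the claim if $V_n(u)\ge d_n-2^{-n}$. Otherwise $z_n(u)\equiv1$ and $V_n(F_n(u))=1/4$.

For a sequence as in the statement and large $n$, it follows that
\[
V_{n-1}(u_n)\ge V_n(u_n)\ge d_n-2^{2-n}=d_{n-1}.
\]
Hence $F_{n-1}(u_n)=u_n$ and $\|u_{n-1}-u_n\|_{L^1}\le2^{1-n}$. So $u_n$ converges in $L^1$ to some $u$. Then $V_n(u)\ge d_{n-1}-2\|u-u_n\|_{L^1}\to1/4$, which is absurd.
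\end{proof}

\subsection{Decomposition into steps of small gain}

Consider the $1$-Lipschitz functions $G_1(s)=[s]$, $G_2(s)=[-s]$ and $G_3(s)=[s^2/4]$. Fix a $1$-Lipschitz $G:\R\to[0,1]$, supported in $[0,40]$, with $G(10i+s)=G_i(s)$ for $s\in[-2,6]$ and $i=1,2,3$. An \emph{averaging operator} is an integral operator on $\Gamma$ whose kernel $K\ge0$ is symmetric, bounded, zero near the diagonal, and satisfies $\int K(x,y)d\sigma_y\le1$.

Let $\lambda\in(1,2]$. A \emph{layer} is a map $\LL:\XX^2\to\XX^2$ of the form
\begin{equation}\label{layer}
\LL(u^0,u^1)^a=G\Big(b^a+\sum_{c=0,1}w_{ac}P_{ac}u^c\Big),\qquad a=0,1 .
\end{equation}
Here $b^a:\Gamma\to[0,40]$ is measurable, each $P_{ac}$ is the identity or an averaging operator, and the numbers $w_{ac}\ge0$ satisfy $w_{0c}+w_{1c}\le\lambda$. A layer is $\lambda$-Lipschitz for the norm $\|u^0\|_{L^1}+\|u^1\|_{L^1}$. The identity is a layer.

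\begin{prop}\label{proplay}
Let $\lambda\in(1,2]$ and $\vartheta\in(0,1)$. There are layers $(\LL_k)_{k\ge0}$ such that the kernels in $\LL_k$ satisfy $K(x,y)\le\vartheta^{-k}|x-y|^4$, and no sequence $(U_k)$ in $\XX^2$ satisfies $\|U_k-\LL_kU_{k+1}\|=O(\vartheta^k)$.
\end{prop}

\begin{proof}
The function $b^a$ selects at each point one of the $G_i$ and an additive constant. Since $\lambda>1$, finitely many layers realize $(u^0,u^1)\mapsto([C_0u^0],[C_1u^1])$ for any $C_0,C_1\ge1$.

Let us allow for a moment the operators $\Pi_n$ and $\Pi_0$ in \eqref{layer}. Starting from $(u,u^1)$, we obtain in turn:
\begin{enumerate}\itemsep0pt
\item $(u/2,\,(1-\Pi_nu)/2)$, using $G_2$;
\item $(u/4,\,(u-\Pi_nu)^2/64)$, applying $G_3$ to the half sum of the two components minus $1/4$;
\item $(u,\,(u-\Pi_nu)^2)$, by amplification;
\item $(u,\,[d_n-4^{-n}j_n-V_n(u)])$, using $\Pi_0$ and $G_2$;
\item $(u,\,z_n(u))$, by amplification;
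\item $(u,z)$, where $z=z_n(u)$ if $\epsilon_n=1$ and $z=1-z_n(u)$ otherwise;
\item $([u+z-\one_{\epsilon_n=-1}],\,0)=(F_n(u),0)$.
\end{enumerate}
Now multiply the kernels of $\Pi_n$ and $\Pi_0$ by $\one_{|x-y|>\eps}$. This gives averaging operators, which converge to $\Pi_n$ and $\Pi_0$ in the operator norm of $L^\infty$ as $\eps\to0$. So there is a composition of $m_n$ layers whose first component is within $2^{-n-1}$ of $F_n(u)$, uniformly on $\XX^2$.

We take this composition as $\LL_{k_n}\circ\dots\circ\LL_{k_n+m_n-1}$, and let all other layers be the identity. We choose $k_n\ge k_{n-1}+m_{n-1}$ so large that the bound on the kernels holds and $\lambda^{m_n}\vartheta^{k_n}\le4^{-n}$. If $(U_k)$ were as in the statement, the functions $u_n=U^0_{k_n}$ would satisfy
\[
\|u_n-F_n(u_{n+1})\|_{L^1}\le2^{-n-1}+C\lambda^{m_n}\sum_{k\ge k_n}\vartheta^k\le2^{-n}
\]
for large $n$. This contradicts Lemma~\ref{lemrec}.
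\end{proof}

\section{Non-existence above the threshold}\label{s5}

We work under the assumptions of Theorem~\ref{thN}. Put $\rho=1-\bar\alpha$. Since $\kappa\rho>1$, we can fix $\kappa'<\kappa$, $\lambda\in(1,2]$ and a \emph{transcendental} number $q>1$ with
\begin{equation}\label{gain}
\lambda q^7\le\rho\kappa' .
\end{equation}
Near a point of $\bar\Omega$ farthest from the origin, $\Omega=\{\psi<0\}$ with $\psi\in C^2$, $\nabla\psi\ne0$ and $D^2\psi\ge c>0$. Let $\Gamma$ be a small neighborhood of that point in $\partial\Omega$. By the uniform convexity of $\psi$, the open chords between points of $\Gamma$ lie in $\Omega$, and $|n(x)\cdot(y-x)|\ge c|x-y|^2$ on $\Gamma^2$. For the same reason,
\begin{equation}\label{line}
\text{every line meets $\{{\rm dist}(\cdot,\Gamma)\le\eps\}$ in a set of length at most }C(\sqrt\eps+\eps).
\end{equation}
Let $(\LL_k)$ be given by Proposition~\ref{proplay} with $\vartheta=q^{-1/4}$.

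\subsection{The datum and the accommodation coefficient}

\emph{Nodes and links.} Let $k_0$ be large. To the component $a$ of the layer $k\ge k_0$ we attach the \emph{node} $i=2k+a$, the function $b_i=b^a$, and
\[
t_i=q^{-i},\qquad h_i=t_i^{9/4},\qquad I_i=[t_i,t_i+h_i].
\]
The term $w_{ac}P_{ac}$ of $\LL_k$ is a \emph{link} $w_{ij}P_{ij}$ from the node $j=2k+2+c$ to the node $i$. Note that $1\le j-i\le3$.

If $P_{ij}$ is an averaging operator, we put $p=1$ and let $K_{ij}$ be its kernel. If $P_{ij}$ is the identity, we put $p=2$ and let $K_{ij}(x,y)$ be $\one_{|x-y|>\eps_0}$, for a fixed small $\eps_0$, normalized so that $\int K_{ij}(x,y)d\sigma_y=1$. In both cases the two marginals of $K_{ij}$ are uniformly bounded, and $K_{ij}\le Ct_j^{-1/8}|x-y|^4$. We set
\begin{equation}\label{cij}
c_{ij}=\frac{w_{ij}\,h_i}{\kappa'\rho^{p-1}h_j},\qquad\text{so that}\quad\sum_ic_{ij}\le1\quad\text{by \eqref{gain}.}
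\end{equation}

\emph{Beams.} Each link is carried by a beam of particles labeled by $(t',t'',x,y)\in I_j\times I_i\times\Gamma^2$. Under free transport and inverse reflection, such a particle goes back and forth on the chord $[x,y]$. It hits the wall at the times
\[
\theta_l=t'+l\,(t''-t')/p,\qquad l\in\mathbb Z,
\]
at $x$ for even $l$ and at $y$ for odd $l$. Let $J_l$ be the range of $\theta_l$, so that $J_0=I_j$ and $J_p=I_i$. With $\bar\theta_l=t_j+l(t_i-t_j)/p$, we have
\begin{equation}\label{spread}
|\theta_l-\bar\theta_l|\le C(1+|l|)h_j .
\end{equation}
Let $-L\le0$ be the least $l$ with $\bar\theta_l>0$. Then $L\le2/(q-1)$.

The powers of $q$ are linearly independent over $\mathbb Q$. Hence no $\bar\theta_l$ vanishes. Also, for $l\ne0,p$, the number $\bar\theta_l$ determines $(i,j,l)$ and is not the time of a node. The numbers $\bar\theta_l$ with $-L-1\le l\le p+1$, over all links, lie in finitely many geometric progressions of ratio $q$. Two distinct ones thus differ by at least a fixed fraction of the larger modulus. Since $h_j/t_j\to0$, we obtain the following for large $k_0$. The first impact at a positive time is $\theta_{-L}\ge ct_j$. Moreover, \emph{the intervals $I_i$ and the intervals $J_l$ of all links, for $-L\le l\le p+1$ and $l\ne0,p$, are pairwise disjoint}. They lie in $(0,T_0)$, where $T_0=\min(1,4r_0/9)$. We call \emph{mirror intervals} the $J_l$ with $-L\le l<p$ and $l\ne0$.

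The initial mass of the beam is distributed over the labels according to
\begin{equation}\label{beam}
\rho^{-L}c_{ij}\,h_i^{-1}K_{ij}(x,y)\;dt'dt''d\sigma_xd\sigma_y .
\end{equation}
By \eqref{jac} with $\tau=(t''-t')/p$, this defines a density $g_{ij}^{in}$ on $\OO$, and
\begin{equation}\label{height}
g^{in}_{ij}\le Ct_j^{-1/8}\,t_j^{N+2}h_j^{-1}\one_{|v|\le C/t_j}=Ct_j^{N-3/8}\one_{|v|\le C/t_j}.
\end{equation}
Its mass is at most $Ch_j$, and its energy at most $Ct_j^{1/4}$. In $\theta_l=(1-l/p)t'+(l/p)t''$, one of the two coefficients has modulus at least $1/2$. Hence, if no mass were lost at the wall, the flux of the beam at its impact number $l$ would be bounded by a constant $C_*$ independent of $i,j,l$.

\emph{The coefficient.} Put $S_1=4/\bar\alpha$, $S_2=S_1+C_*+2$, $S_3=S_2/\bar\alpha$, and
\[
\alpha_0(s)=\min\big(1,\max(4/s,\ \bar\alpha,\ \bar\alpha s/S_2)\big),\qquad\alpha(s)=\alpha_0(s)-\kappa'\delta\,G\Big(\frac{s-1}\delta\Big).
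\]
We take $\delta>0$ so small that $40\delta\le\frac12$, $\kappa'\delta\le\min(\rho,\frac12)$ and $(1+40\delta)\kappa'\le(1-\kappa'\delta)\kappa$. Then $\alpha$ is Lipschitz, $\bar\alpha\le\alpha\le1$, and
\begin{equation}\label{regimes}
1-\alpha(s)=\begin{cases}\kappa'\delta\,G((s-1)/\delta)&\text{if }s\le4,\\ \rho&\text{if }S_1\le s\le S_2,\\0&\text{if }s\ge S_3.\end{cases}
\end{equation}
Let us check \eqref{class} for $s<s'$. If $s\ge1+40\delta$, it holds with constant $1$ because $|s\alpha_0'|\le\alpha_0$. If $s<1+40\delta$ and $s'\le4$, it follows from the last condition on $\delta$. If $s<1+40\delta$ and $s'>4$, the ratio of the larger value of $\alpha$ to the smaller is at most $\max(2,s'/4)\le s'/s$, so it holds again with constant $1$. Thus $\alpha\in\Cl(\bar\alpha,\kappa)$.

\emph{Slow particles.} On $(0,T_0)\times\Gamma$, define
\[
b(t,x)=\begin{cases}1+\delta b_j(x)-\sum_ic_{ij}\int K_{ij}(x,y)d\sigma_y&\text{if }t\in I_j,\\ S_1+1&\text{if $t$ is in a mirror interval,}\\ S_3+1&\text{otherwise.}\end{cases}
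\]
This function is bounded, and it is non-negative by \eqref{cij}. Let $W_x=\{v:|v-n(x)|<1/2\}$. For $t<T_0$, $x\in\Gamma$ and $v\in W_x$, we put
\[
g_0^{in}(x-tv,v)=b(t,x)\Big/\int_{W_x}w\cdot n(x)\,dw,
\]
and $g_0^{in}=0$ elsewhere. By \eqref{tau}, this is well defined, and these particles hit the wall exactly once before $T_0$. They produce the flux $b$. Our datum is
\[
f_{in}=g_0^{in}+\sum_{\rm links}g^{in}_{ij}.
\]
It is bounded and has finite mass and energy, so it satisfies \eqref{data}.

\subsection{Collisions and diffuse reflection are negligible}

Assume that a solution $f$ exists on some $[0,T)$, with $T\le T_0$. Put $s=\widetilde{\gamma_+f}$ and $r(t,x)=1-\alpha(s(t,x))\in[0,\rho]$. Let $g=g_0+\sum g_{ij}$ solve
\[
\Lambda g=0,\qquad g(0)=f_{in},\qquad\gamma_-g(t,x,v)=r(t,x)\,\gamma_+g(t,x,-v).
\]
In other words, the weight of each particle is multiplied by $r$ at each impact. For a function $F\ge0$ of $v$, put $\II F(v)=\int F(w)|v-w|^{-1}dw$, and let $\|F\|_X$ be the supremum of the integrals of $F$ over straight lines.

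\begin{lem}\label{lemg}
For $0<t<T$ we have $\widetilde{\gamma_+g}\le C$. Moreover, $F=g(t,x,\cdot)$ satisfies
\begin{equation}\label{four}
\begin{gathered}
F\le C\vv^{3/8-N},\qquad\|F\|_{L^1}\le C,\qquad\II F\le C\vv^{-1},\\
\|F\one_{|\cdot|\ge|v|/2}\|_X\le Ct^{-7/8}\vv^{-N-1/8}.
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
The claims are clear for $g_0$. The flux of $g_{ij}$ at time $t$ is at most $C_*\sum_{l\ge-L}\rho^{l+L}\one_{J_l}(t)\le Ce^{-ct/t_j}\one_{t\ge ct_j}$, and the sum of these bounds over $j$ is bounded. The first inequality in \eqref{four} follows from \eqref{height}, which remains true for $g_{ij}(t)$.

Fix $(t,x)$, and consider the velocities $v$ of the particles of $g_{ij}$ which are at $x$ at time $t$, between their impacts $l$ and $l+1$. This requires $l\ge ct/t_j-C$, and for these velocities $g_{ij}\le C\rho^lt_j^{N-3/8}$. Choose $\bar\theta\in\{\bar\theta_l,\bar\theta_{l+1}\}$ with $|\bar\theta-t|\ge ct_j$. By \eqref{spread} and $|v|\le C/t_j$,
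\[
{\rm dist}\big(x+(\bar\theta-t)v,\Gamma\big)\le C(1+|l|)t_j^{5/4}.
\]
By \eqref{line}, these $v$ occupy a length at most $C(1+|l|)t_j^{5/8-1}$ on any line. Summing over $l$, we get
\[
\|g_{ij}(t,x,\cdot)\|_X\le Ct_j^{N-3/4}e^{-ct/t_j}.
\]
Let $V=C/t_j$ bound the speeds of the beam. Then $\|g_{ij}\|_{L^1_v}\le CV^{N-1}\|g_{ij}\|_X\le Ct_j^{1/4}$. For $|v|\le2V$, polar coordinates centered at $v$ give $\II g_{ij}\le CV^{N-2}\|g_{ij}\|_X\le Ct_j^{5/4}$. For $|v|>2V$, we have $\II g_{ij}\le2\|g_{ij}\|_{L^1_v}/|v|$. So $\II g_{ij}\le Ct_j^{1/4}\vv^{-1}$, and we can sum over $j$. Finally, $\|g_{ij}\|_X\le Ct^{-7/8}t_j^{N+1/8}$, and only the beams with $t_j\le C/|v|$ enter the last bound of \eqref{four}.
\end{proof}

The next proof uses a supersolution of the gain-only equation, as in Kaniel and Shinbrot \cite{KS}, and a weak-strong argument in the spirit of \cite[Part II]{L}.

\begin{lem}\label{lemcomp}
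There are $T_1>0$ and $C$ such that $|s-\widetilde{\gamma_+g}|\le Ct^{1/8}$ a.e.\ on $(0,T_1)\times\partial\Omega$.
\end{lem}

\begin{proof}
\emph{Step 1. The gain term.} For any function $F\ge0$ of $v$,
\begin{equation}\label{Qest}
Q^+(F,F)(v)\le C\,\II F(v)\,\|F\one_{|\cdot|\ge|v|/2}\|_X+C\sup_{|w-v|\le1}F(w)^2 .
\end{equation}
The last term accounts for $|v-v_*|\le1$. Elsewhere $B\le C$. By the symmetry $\omega\mapsto-\omega$ we may restrict to $|v'_*|\ge|v'|$, where $|v'_*|\ge|v|/2$. We then use \eqref{carl}, with polar coordinates centered at $v$ in the hyperplane.

\emph{Step 2. A supersolution.} Put $m=\vv^{-N-9/8}$ and $C_1=1+\sup\widetilde{\gamma_+g}$. The function $F_*=g+C_1M+m$ also satisfies \eqref{four}. Since $2N-\frac34\ge N+\frac98$, \eqref{Qest} gives $Q^+(F_*,F_*)\le C_2t^{-7/8}m$. The first two bounds of \eqref{four} give $A*F_*\le C$. Let $Z$ be the union of the segments which start on the wall, and let
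\[
F=g+C_1M\one_Z+8C_2t^{1/8}m .
\]
For small $t$ we have $F\le F_*$, hence $\Lambda F\ge Q^+(F,F)$. At an outgoing end of a segment of $Z$, \eqref{tau} gives $|v\cdot n|\le Ct|v|^2$, so the outgoing flux of $M\one_Z$ is at most $Ct$. As $|v|m$ is integrable,
\begin{equation}\label{fluxF}
\widetilde{\gamma_+F}\le\widetilde{\gamma_+g}+Ct^{1/8}\le C_1\qquad\text{for }t<T_1,
\end{equation}
if $T_1$ is small. Let $\RR_r\phi=r\phi(-\cdot)+(1-r)M\tilde\phi$. This operator is linear, positive and preserves the flux. We have $\gamma_-f=\RR_r\gamma_+f$, and \eqref{fluxF} gives $\gamma_-F\ge\RR_r\gamma_+F$.

\emph{Step 3. Comparison.} Let $u=\min(f,F)$. On a.e.\ segment, $u$ is absolutely continuous and $\Lambda u\ge Q^+(u,u)-u\,(A*f)$. Also $\gamma_-u\ge\RR_r\gamma_+u$. These traces are integrable because $u\le F$. So are the collision terms, because
\[
\int Q^+(u,u)\,dv=\int u\,(A*u)\,dv,\qquad\int u\,(A*f)\,dv=\int f\,(A*u)\,dv,
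\]
and $A*u\le C$. Integrating over all segments, we get
\[
\iint_\OO u(t)\ge\iint_\OO f_{in}-C\int_0^t\!\!\iint_\OO(f-u).
\]
The mass of $f$ is constant, so Gronwall's lemma gives $f=u$. Thus $f\le F$ on a.e.\ segment, and $s\le\widetilde{\gamma_+g}+Ct^{1/8}$ by \eqref{fluxF}.

We now know that $A*f\le C$. Hence $\Lambda f\ge-Cf$, while $\gamma_-f\ge r\,\gamma_+f(-\cdot)$. A particle going back and forth on a chord has finitely many impacts before $T_1$. Following it, we find $f\ge e^{-Ct}g$. Therefore $s\ge\widetilde{\gamma_+g}-Ct$.
\end{proof}

\subsection{Proof of Theorem~\ref{thN}}

We reduce $T_1$ so that $|s-\widetilde{\gamma_+g}|\le1/2$, and we determine $r$ on $(0,T_1)\times\Gamma$ from \eqref{regimes}.

Outside the intervals $I_i$ and the mirror intervals, $s\ge b-\frac12\ge S_3$, so $r=0$. In particular $r=0$ on every $J_{p+1}$, and no beam contributes to $g$ after its impact number $p+1$.

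On a mirror interval, the flux of $g$ is therefore $b$ plus the flux of a single beam at a single impact. It lies in $[S_1+1,S_1+1+C_*]$, so $r=\rho$.

Consider now $I_i$, for large $i$. Each beam leaving the node $i$ has crossed $L$ mirror intervals, which cancels the factor $\rho^{-L}$ in \eqref{beam}. By the definition of $b$, these beams and the slow particles together produce the flux $1+\delta b_i(x)$. A beam arriving from the node $j$ has in addition been multiplied by $r(t',x)$ on $I_j$, and by $\rho^{p-1}$ afterwards. By \eqref{beam}, its flux on $I_i\times\Gamma$ is
\begin{equation}\label{arrive}
c_{ij}\,\rho^{p-1}h_i^{-1}\int_{I_j}P_{ij}\,r(t',\cdot)\,dt'\le1 .
\end{equation}
Two beams arrive, so $s\le1+40\delta+2+\frac12\le4$. Hence $r=\kappa'\delta\,G((s-1)/\delta)$ on $I_i\times\Gamma$, and
\[
y_i:=\frac1{\kappa'\delta h_i}\int_{I_i}r(t,\cdot)\,dt\in\XX .
\]
By \eqref{cij}, the quantity \eqref{arrive} equals $\delta w_{ij}P_{ij}y_j$. Thus $\widetilde{\gamma_+g}=1+\delta(b_i+\sum_jw_{ij}P_{ij}y_j)$ on $I_i\times\Gamma$. Since $G$ is $1$-Lipschitz, Lemma~\ref{lemcomp} yields
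\[
\Big|y_i-G\Big(b_i+\sum_jw_{ij}P_{ij}y_j\Big)\Big|\le C\delta^{-1}t_i^{1/8}\quad\text{a.e.\ on }\Gamma .
\]
So $U_k=(y_{2k},y_{2k+1})$ satisfies $\|U_k-\LL_kU_{k+1}\|=O(q^{-k/4})=O(\vartheta^k)$. This contradicts Proposition~\ref{proplay}, and the solution $f$ cannot exist. \qed

\begin{thebibliography}{99}
\bibitem{AC} L. Arkeryd, C. Cercignani, A global existence theorem for the initial-boundary value problem for the Boltzmann equation when the boundaries are not isothermal, Arch. Rational Mech. Anal. 125 (1993).
\end{thebibliography}

\end{document}
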